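\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Extreme eigenvalues and odd cycles]{Extreme eigenvalues and odd cycles in integral unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braga, Moraes and Santos that an integral unicyclic graph is either bipartite or a triangle. The proof evaluates the quadratic form of the adjacency matrix at one vector, obtained by rescaling the Perron vector on the two colour classes of a spanning tree. It shows that the largest and smallest eigenvalues of every non-bipartite unicyclic graph other than $C_3$ satisfy $0<\lambda_1+\lambda_n<1$, so these two eigenvalues already rule out integrality. The same computation determines all connected non-bipartite integral graphs that can be made bipartite by deleting one edge.
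\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph on $n$ vertices, and let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A$. The graph is called \emph{integral} when every $\lambda_i$ is an integer, a notion introduced by Harary and Schwenk~\cite{HS}. It is called \emph{unicyclic} when it is connected and has exactly one cycle.

Among unicyclic graphs with nonsingular adjacency matrix, only $C_3$ and $C_6$ are integral, as Omidi~\cite{Omidi} showed. Once the eigenvalue zero is allowed there are infinitely many examples. Braga, Del-Vecchio and Rodrigues~\cite{BDR} found families built on a square, and Braga, Moraes and Santos~\cite{BMSsun} found a family built on a hexagon. The latter authors then settled the case of an odd cycle.

\begin{theorem}[{\cite[Theorem~1.1]{BMS}}]\label{thm:main}
Every integral unicyclic graph with a cycle of odd length is isomorphic to $C_3$.
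\end{theorem}

Their proof involves the whole spectrum. It compares $A$ with a signed adjacency matrix and applies Weyl's monotonicity theorem to bound the sums $\lambda_i+\lambda_{n+1-i}$ simultaneously. A case analysis of the integer sequences obeying this bound gives a lower estimate for $\sum_i\lambda_i^3$, and hence for the number of triangles. This forces $\lambda_1=2$, and strict monotonicity of the spectral radius identifies the graph.

The purpose of this note is to prove \cref{thm:main} from $\lambda_1$ and $\lambda_n$ alone, with none of these steps. They are replaced by one chain of inequalities, which gives the following statement.

\begin{theorem}[Extreme eigenvalues]\label{thm:extreme}
Let $uv$ be an edge of a connected non-bipartite graph $G$, and suppose that $G-uv$ is bipartite. Then
\[
0<\lambda_1+\lambda_n\le1 .
\]
If $\lambda_1+\lambda_n=1$, then every edge of $G$ contains $u$ or $v$.
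\end{theorem}

The inequality is part of~\cite[Theorem~1.2]{BMS}, where it is proved differently. What we add is the condition for equality. In a unicyclic graph it can be applied to each edge of the cycle in turn, and only the triangle satisfies it every time. Both theorems are proved in \cref{sec:proof}. \Cref{sec:oneedge}, which is not needed for \cref{thm:main}, sharpens the more general triangle bound of~\cite[Theorem~2.3]{BMS} to a classification.

The idea of deleting an edge of the cycle and using that $\lambda_1+\lambda_n$ is a positive integer comes from~\cite{BMS}. Splitting an eigenvector along a partition is a classical device. It yields the bound $\lambda_{\max}(X)+\lambda_{\min}(X)\le\lambda_{\max}(X_{11})+\lambda_{\max}(X_{22})$ for a symmetric matrix $X$ with two diagonal blocks $X_{11}$, $X_{22}$, a case of Aronszajn's inequality (see~\cite{TF}) that underlies Hoffman's bound on the chromatic number~\cite{Hoffman}. It is also the simplest instance of interlacing with Perron weights~\cite{Haemers,Fiol}, which Abiad, Taranchuk and van Veluw~\cite{ATV} applied to $\lambda_1+\lambda_n$. In related work, Song~\cite[Section~4.3]{Song} uses the extreme eigenvalues and the bipartition of a spanning tree to exclude odd cycles from unicyclic graphs with perfect state transfer. None of these results is assumed below.

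\section{Extreme eigenvalues and the proof of the main theorem}\label{sec:proof}

We need only two textbook facts about a connected graph $G$, both of which can be found in~\cite{BH}.
\begin{enumerate}
\item[(P1)] (Perron--Frobenius) The eigenvalue $\lambda_1$ has an eigenvector with all entries positive, and $\lambda_1+\lambda_n>0$ unless $G$ is bipartite.
\item[(P2)] (Rayleigh) Every real unit vector $w$ satisfies $\lambda_n\le w^TAw$.
\end{enumerate}

\begin{proof}[Proof of \cref{thm:extreme}]
The lower bound is in (P1). Let $P$ and $Q$ be the colour classes of $G-uv$. As $G$ is not bipartite, both classes are nonempty and $u,v$ lie in the same one, say $P$. Thus $uv$ is the only edge of $G$ inside $P$, and there is no edge inside $Q$.

Write the positive unit eigenvector for $\lambda_1$ as $x=ay+bz$, where $a,b>0$ and $y,z$ are unit vectors supported on $P,Q$, respectively. Then $a^2+b^2=1$, so $w=by-az$ is also a unit vector. The terms $\pm2ab\,y^TAz$ cancel in $x^TAx+w^TAw$, and (P2) gives
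\begin{equation}\label{eq:chain}
\lambda_1+\lambda_n\;\le\;x^TAx+w^TAw\;=\;y^TAy+z^TAz\;=\;2y_uy_v\;\le\;y_u^2+y_v^2\;\le\;1 .
\end{equation}
If $\lambda_1+\lambda_n=1$, then $y_u^2+y_v^2=1$. The unit vector $y$ is positive on all of $P$, so $P=\{u,v\}$. Since no edge lies inside $Q$, every edge contains $u$ or $v$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $G$ be integral and unicyclic, with odd cycle $C$. For each edge $uv$ of $C$ the graph $G-uv$ is a tree, so \cref{thm:extreme} applies. The integer $\lambda_1+\lambda_n$ must equal $1$, and therefore every edge of $G$ meets every edge of $C$. In particular $C$ has no two disjoint edges, so it is a triangle. An edge meeting all three sides of a triangle contains two of its vertices, and so is one of the sides. As $G$ is connected, $G=C\cong C_3$.
\end{proof}

Integrality entered only through the number $\lambda_1+\lambda_n$, so the argument proves slightly more.

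\begin{corollary}
Every non-bipartite unicyclic graph other than $C_3$ satisfies $0<\lambda_1+\lambda_n<1$. In particular, $\lambda_1$ and $\lambda_n$ are not both integers.
\end{corollary}

\section{Integral graphs one edge away from bipartite}\label{sec:oneedge}

Equality in \eqref{eq:chain} also determines the integral graphs in the whole class covered by \cref{thm:extreme}. For integers $t\ge1$ and $p\ge0$, let $B(t,p)$ consist of $t$ triangles sharing an edge $uv$, together with $p$ pendant vertices at $u$ and $p$ pendant vertices at $v$. This graph is connected and non-bipartite, and deleting $uv$ makes it bipartite.

\begin{theorem}\label{thm:class}
Let $G$ be as in \cref{thm:extreme}. Then $G$ is integral if and only if $G\cong B(t,p)$ with
\begin{equation}\label{eq:param}
p=s(s+1),\qquad 2t=r(r-1)-s(s+1)
\end{equation}
for some integers $r,s$ with $0\le s\le r-2$. In that case $\lambda_1=r$ and $\lambda_n=1-r$.
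\end{theorem}

\begin{proof}
Suppose that $G$ is integral. Then equality holds throughout \eqref{eq:chain}, so $P=\{u,v\}$ and $x_u=x_v$. Each vertex of $Q$ is adjacent to $u$, to $v$, or to both, and to nothing else. Let $p_u$, $p_v$ and $t$ count these three kinds of vertices. Here $t\ge1$, since otherwise $G$ would be a tree. For $q\in Q$ the eigenvalue equation reads $\lambda_1x_q=\deg(q)\,x_u$. Substituting this into the equations at $u$ and $v$ gives
\[
\lambda_1^2=\lambda_1+p_u+2t=\lambda_1+p_v+2t .
\]
Hence $p_u=p_v$, and $G\cong B(t,p)$ with $p=p_u$.

It remains to decide when $B(t,p)$ is integral. The vertices other than $u,v$ are pairwise nonadjacent, so their block in $\lambda I-A$ is $\lambda I_{n-2}$. For $\lambda\ne0$, taking its Schur complement gives
\begin{align*}
\det(\lambda I-A)
&=\lambda^{n-4}\det\begin{pmatrix}\lambda^2-p-t&-\lambda-t\\-\lambda-t&\lambda^2-p-t\end{pmatrix}\\
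&=\lambda^{n-4}(\lambda^2-\lambda-p-2t)(\lambda^2+\lambda-p).
\end{align*}
Write the roots of the two quadratic factors as $r,1-r$ and $s,-1-s$, with real numbers $r\ge1$ and $s\ge0$. Then $r(r-1)=p+2t$ and $s(s+1)=p$, which is \eqref{eq:param}. The graph is integral exactly when $r$ and $s$ are integers, and the condition $t\ge1$ then becomes $s\le r-2$. In this range $r$ is the largest eigenvalue and $1-r$ is the smallest.
\end{proof}

The graph $B(t,p)$ has exactly $t$ triangles, and \eqref{eq:param} gives
\[
2t\ge r(r-1)-(r-2)(r-1)=2(r-1).
\]
Thus $t\ge\lambda_1-1\ge1$, and $t=1$ holds exactly when $(r,s)=(2,0)$, that is, for $B(1,0)=C_3$. Together with $\lambda_n=1-\lambda_1$, this recovers all of~\cite[Theorem~2.3]{BMS}.

\begin{example}
For $r=3$ there are two graphs. The choice $s=0$ gives $B(3,0)=K_{1,1,3}$, with spectrum $\{3,\,0^{[2]},\,-1,\,-2\}$. The choice $s=1$ gives $B(2,2)$, with spectrum $\{3,\,1,\,0^{[4]},\,(-2)^{[2]}\}$. Here the exponents denote multiplicities.
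\end{example}

\end{document}
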